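\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem,hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\ext}{{\operatorname{ext}}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\inner}[2]{( #1 \,|\, #2 )}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
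\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp stability via closure relations]{Sharp stability via closure relations with applications to port-Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider operators $A_S$ that arise, through a closure relation, from the generator $A_{\operatorname{ext}}$ of a contraction semigroup on a larger Hilbert space. We determine the resolvent norm of $A_S$ on the imaginary axis up to constant factors and find the optimal transfer of decay rates from $A_{\operatorname{ext}}$ to $A_S$. In particular, exponential stability for $A_{\operatorname{ext}}$ always yields the rate $t^{-1/2}$ for classical solutions, and in general nothing better. We identify the closed coupling operators for which exponential stability is inherited, and we show that strong stability can be lost.

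As an application we characterize exponential stability of port-Hamiltonian systems with dissipation on an interval, without a rank condition on the dissipation.
\end{abstract}

\maketitle

\section{Introduction}

Many dissipative evolution equations $\dot z(t) = A_S z(t)$ can be built from a simpler equation on a product $H_1 \times H_2$ of Hilbert spaces. One starts with a block operator $A_\ext$ and a coercive operator $S$ on $H_2$, and a \emph{closure relation} eliminates the second component. Formally,
\[
    A_\ext = \begin{pmatrix} A_{11} & A_{12} \\ A_{21} & 0 \end{pmatrix}
    \qquad \text{and} \qquad
    A_S = A_{11} + A_{12} S A_{21}.
\]
If $A_\ext$ generates a contraction semigroup, then so does $A_S$ \cite{ZGM}. The long-term behaviour was taken up by Glück, Jacob, Meyer, Wyss and Zwart. By their main stability theorem \cite[Theorem~3.12]{GJMWZ}, the condition $\sigma(A_\ext) \cap \ui\bbR = \emptyset$ implies that $(e^{tA_S})_{t \ge 0}$ is exponentially stable, provided that one of four further assumptions holds. These are compactness of the embedding $\dom(A_{21}) \hookrightarrow H_1$, eventual norm continuity, a condition on the numerical range of $A_{11}$, and positivity. In this article we find out what is true without any of them.

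The answer has four parts. First, the resolvent norm of $A_S$ on $\ui\bbR$ is comparable to an explicit quantity that does not involve $S$. This gives a necessary and sufficient condition for exponential stability (Theorem~\ref{thm:two-sided} and Corollary~\ref{cor:char}). Second, a resolvent bound $M(s)$ for $A_\ext$ yields the bound $s^2M(s)^2$ for $A_S$ at high frequencies, and the resulting decay rate is optimal for every $M$ (Theorems~\ref{thm:rates} and~\ref{thm:optimal}). Third, for a closed and surjective $A_{21}$, exponential stability passes from every $A_\ext$ to $A_S$ if and only if $A_{21}$ is bounded or has finite-dimensional kernel (Theorem~\ref{thm:classification}). Surjectivity is automatic when $A_\ext$ is invertible. Fourth, weak stability is always inherited, whereas strong stability is not (Subsection~\ref{subsec:strong}).

The closest abstract results on decay rates are those of Chill, Paunonen, Seifert, Stahn and Tomilov \cite{CPSST}. They bound the resolvent of $A - BB^*$ from above by means of observability conditions on the pair $(B^*,A)$, where $A$ is itself a generator. Our quantity $\gamma$ below is a relative of their non-uniform Hautus test, and we use the same kind of passivity estimates. Here, however, there need not be an operator $A_{11}$ at all, and the hypotheses concern $A_\ext$. Exponential stability for different dampings of one system was compared by Veseli\'c \cite{Ve}. Decay rates for wave-heat systems with rough heat coefficients $S$ were recently obtained by Heymo\ss{} \cite{He}.

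Section~\ref{sec:setting} fixes the setting and Section~\ref{sec:stability} contains the abstract results. In Section~\ref{sec:phs} we turn to port-Hamiltonian systems with dissipation, for which inheritance of exponential stability was shown in \cite[Theorem~6.4]{GJMWZ} under a rank condition. We characterize exponential stability for every rank, provided that the Hamiltonian density is in $H^1$. For constant densities we find the exact replacement for the rank condition, and we show that the rate $t^{-1/2}$ occurs in this class.

\section{Operator theoretic setting}
\label{sec:setting}

All Hilbert spaces are complex, and inner products are linear in the first argument. The letters $c$ and $C$ are used for positive constants that may change from line to line, unless they are given another meaning.

\subsection{The operators $A_\ext$ and $A_S$}

We work in the setting of \cite[Section~2]{GJMWZ}. Let $H_1,H_2$ be non-zero Hilbert spaces and let
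\[
    A_1: \dom(A_1) \subseteq H_1 \times H_2 \to H_1, \qquad A_{21}: \dom(A_{21}) \subseteq H_1 \to H_2
\]
be linear. Let $S$ be a bounded operator on $H_2$ that is \emph{coercive}, i.e., $\re \inner{Sq}{q} \ge \nu \norm{q}^2$ for some $\nu > 0$ and all $q \in H_2$.

\begin{definition}
The operators $A_\ext$ on $H_1 \times H_2$ and $A_S$ on $H_1$ are given by
\begin{align*}
    A_\ext h &\coloneqq (A_1 h, A_{21}h_1), & \dom(A_\ext) &\coloneqq \{h \in \dom(A_1) \mid h_1 \in \dom(A_{21})\}, \\
    A_S v &\coloneqq A_1(v, SA_{21}v), & \dom(A_S) &\coloneqq \{v \in \dom(A_{21}) \mid (v,SA_{21}v) \in \dom(A_1)\}.
\end{align*}
We call $A_1$ \emph{admissible} if $A_\ext$ generates a contraction semigroup.
\end{definition}

Throughout, $A_1$ is assumed to be admissible. Then $A_S$ generates a contraction semigroup \cite[Theorem~2.2]{ZGM}. Testing the dissipativity of $A_\ext$ with the vector $(v,SA_{21}v)$ gives
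\begin{equation}
    \label{eq:basic}
    \nu \norm{A_{21}v}^2 \le \re \inner{(\ui\omega - A_S)v}{v}
    \qquad \text{for } v \in \dom(A_S), \ \omega \in \bbR.
\end{equation}

\subsection{Resolvent bounds and decay rates}

For the generator $A$ of a contraction semigroup on a Hilbert space we set
\[
    m_A(\omega) \coloneqq \inf \{ \norm{(\ui\omega - A)v} \mid v \in \dom(A), \ \norm{v} = 1 \}.
\]
This is a continuous function of $\omega \in \bbR$. Imaginary spectral values of $A$ are approximate eigenvalues \cite[Proposition~IV.1.10]{EN}. So $m_A(\omega) > 0$ if and only if $\ui\omega \in \rho(A)$, and then $m_A(\omega) = \norm{(\ui\omega - A)^{-1}}^{-1}$. By the Gearhart--Prüss theorem \cite[Theorem~V.1.11]{EN}, the semigroup is exponentially stable if and only if $\inf_\omega m_A(\omega) > 0$. For unbounded resolvents we use the following special case of \cite[Theorem~3.2]{RSS}, which extends \cite{BT}.

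\begin{theorem}[Rozendaal, Seifert, Stahn]
    \label{thm:rss}
    Let $F: [0,\infty) \to (0,\infty)$ be continuous and non-decreasing with $F(\lambda s) \ge \lambda^2 F(s)$ for $\lambda, s \ge 1$. If $m_A(\omega) \ge 1/F(|\omega|)$ for all $\omega \in \bbR$, then $\norm{e^{tA}A^{-1}} = O(1/F^{-1}(t))$ as $t \to \infty$.
\end{theorem}

Lower bounds come from a standard observation, compare \cite{BD}.

\begin{lemma}
    \label{lem:lower}
    If $0 \in \rho(A)$ and $m_A(\omega) < \eta$, then $\norm{e^{tA}A^{-1}} \ge \frac{1}{2(|\omega| + \eta)}$ for $0 \le t \le \frac{1}{2\eta}$.
\end{lemma}

\begin{proof}
    Take a unit vector $v$ with $\norm{(\ui\omega - A)v} \le \eta$. Then $\norm{e^{tA}v - e^{\ui\omega t}v} \le t\eta \le \frac12$ and $\norm{Av} \le |\omega| + \eta$.
\end{proof}

A \emph{growth function} is a continuous non-decreasing function $M: [0,\infty) \to [1,\infty)$. We associate with it the increasing bijection
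\[
    N(s) \coloneqq s^2 M(s)^2
\]
of $[0,\infty)$. Since $N(\lambda s) \ge \lambda^2 N(s)$ for $\lambda \ge 1$, we have
\begin{equation}
    \label{eq:scaling}
    N^{-1}(\theta t) \ge \sqrt{\theta}\, N^{-1}(t) \qquad \text{for } \theta \in (0,1], \ t \ge 0.
\end{equation}

\section{Resolvent and stability of $A_S$}
\label{sec:stability}

\subsection{A two-sided resolvent estimate}

For $\omega \in \bbR$ define
\[
    \gamma(\omega) \coloneqq \inf \big\{ \norm{\ui\omega h_1 - A_1 h} + \norm{h_2}^2 + \norm{A_{21}h_1}^2 \;\big|\; h \in \dom(A_\ext), \ \norm{h_1} = 1 \big\}.
\]
Note that the first term is not squared, and that no relation between $h_2$ and $A_{21}h_1$ is imposed.

\begin{theorem}[Resolvent of $A_S$ on the imaginary axis]
    \label{thm:two-sided}
    There are constants $c_1, c_2 > 0$, depending only on $\nu$ and $\norm{S}$, such that
    \[
        c_1 \gamma(\omega) \le m_{A_S}(\omega) \le c_2 \gamma(\omega) \qquad \text{for all } \omega \in \bbR.
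    \]
\end{theorem}

\begin{proof}
    For a unit vector $v \in \dom(A_S)$ take $h = (v,SA_{21}v)$. By~\eqref{eq:basic},
    \[
        \gamma(\omega) \le \big(1 + (1 + \norm{S}^2)/\nu\big) \norm{(\ui\omega - A_S)v},
    \]
    which is the first inequality.

    For the second one we may assume $\ui\omega \in \rho(A_S)$. Set $\mu \coloneqq \nu/\norm{S}^2$, so that $\re \inner{S^{-1}p}{p} \ge \mu\norm{p}^2$. For $\lambda = \alpha + \ui\omega$ with $\alpha > 0$ we consider, as in \cite{ZGM} and \cite[Proposition~3.7]{GJMWZ}, the operator
    \[
        T \coloneqq \diag(\lambda, S^{-1}) - A_\ext .
    \]
    It is invertible, since $-T$ is a bounded and strictly dissipative perturbation of $A_\ext$. Let $(R \;\; E)$ be the first row of $T^{-1}$. The equation $Th = (y,0)$ says that $h_2 = SA_{21}h_1$ and $(\lambda - A_S)h_1 = y$. Hence $R = (\lambda - A_S)^{-1}$. For $y \in H_1$ the vector $k \coloneqq (R^*y, E^*y)$ solves $T^*k = (y,0)$. As $A_\ext^*$ is dissipative,
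    \[
        \mu \norm{E^*y}^2 \le \re \inner{T^*k}{k} = \re\inner{y}{R^*y} \le \norm{R}\norm{y}^2 .
    \]
    Thus $\norm{E}^2 \le \norm{R}/\mu$.

    Now let $h \in \dom(A_\ext)$ with $\norm{h_1} = 1$, and put $f \coloneqq \ui\omega h_1 - A_1h$ and $g \coloneqq S^{-1}h_2 - A_{21}h_1$. Then $Th = (f + \alpha h_1, g)$, so
    \[
        1 \le \norm{R}(\norm{f} + \alpha) + \norm{E}\norm{g} \le \norm{R}(\norm{f} + \alpha) + \frac12 + \frac{\norm{R}\norm{g}^2}{2\mu}.
    \]
    Letting $\alpha \downarrow 0$ gives $m_{A_S}(\omega) \le 2\norm{f} + \norm{g}^2/\mu$. It remains to observe that $\norm{g}^2 \le (1 + \nu^{-2})(\norm{h_2}^2 + \norm{A_{21}h_1}^2)$.
\end{proof}

Together with the Gearhart--Prüss theorem this gives the following.

\begin{corollary}
    \label{cor:char}
    The semigroup $(e^{tA_S})_{t \ge 0}$ is exponentially stable if and only if $\inf_{\omega \in \bbR} \gamma(\omega) > 0$. Neither this property nor the set $\sigma(A_S) \cap \ui\bbR$ depends on $S$, and the resolvent norms on $\ui\bbR$ for two choices of $S$ are comparable.
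\end{corollary}

For instance, eventual norm continuity or positivity in \cite[Theorem~3.12]{GJMWZ} need only be checked for one coercive operator; the conclusion then holds for all of them. Similarly, for the wave-heat system in \cite[Section~4]{GJMWZ} it suffices to estimate the resolvent for $S \equiv 1$.

\subsection{Inheritance of decay rates}

The next theorem makes no assumption beyond the spectral one in \cite[Theorem~3.12]{GJMWZ}. Indeed, if $\sigma(A_\ext) \cap \ui\bbR = \emptyset$, then a growth function as in part~(b) always exists.

\begin{theorem}[Transfer of decay rates]
    \label{thm:rates}
    \leavevmode
    \begin{enumerate}[label=\upshape(\alph*)]
        \item If $\ui\omega \in \rho(A_\ext)$ and $\varrho \coloneqq \norm{(\ui\omega - A_\ext)^{-1}}$, then $\ui\omega \in \rho(A_S)$ and
        \[
            \norm{(\ui\omega - A_S)^{-1}} \le \varrho + \nu^{-1}(1 + |\omega|\norm{S})^2 \varrho^2 .
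        \]
        \item Let $\ui\bbR \subseteq \rho(A_\ext)$ and let $M$ be a growth function with $\norm{(\ui\omega - A_\ext)^{-1}} \le CM(|\omega|)$ for all $\omega \in \bbR$. Then
        \[
            \norm{e^{tA_S}A_S^{-1}} = O\big(1/N^{-1}(t)\big) \qquad \text{as } t \to \infty.
        \]
    \end{enumerate}
\end{theorem}

\begin{proof}
    (a) Let $v \in \dom(A_S)$ be a unit vector, and put $f \coloneqq (\ui\omega - A_S)v$, $q \coloneqq A_{21}v$ and $\kappa \coloneqq (1 + |\omega|\norm{S})^2/\nu$. Then
    \[
        (\ui\omega - A_\ext)(v,Sq) = (f, \ui\omega Sq - q),
    \]
    and~\eqref{eq:basic} yields $1 \le \varrho^2(\norm{f}^2 + \kappa\norm{f})$. This implies $\norm{f} \ge (\varrho + \kappa\varrho^2)^{-1}$.

    (b) By~(a), Theorem~\ref{thm:rss} applies with $F(s) = C N(\max\{1,s\})$ for a large constant $C$. The constant is removed by~\eqref{eq:scaling}.
\end{proof}

So exponential stability of $(e^{tA_\ext})_{t \ge 0}$ gives the rate $t^{-1/2}$. For $M(s) = (1+s)^\alpha$ with $\alpha > 0$, the rate $t^{-1/\alpha}$ for $A_\ext$ turns into $t^{-1/(2\alpha+2)}$ for $A_S$. None of these rates can be improved, even if $A_{21}$ and $S$ are prescribed.

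\begin{theorem}[Optimality]
    \label{thm:optimal}
    Let $A_{21}$ be closed, densely defined, surjective and unbounded, and let $\dim\ker A_{21} = \infty$. For every growth function $M$ there is an admissible $A_1$ such that $\ui\bbR \subseteq \rho(A_\ext)$, $\norm{(\ui\omega - A_\ext)^{-1}} \le CM(|\omega|)$ for all $\omega \in \bbR$, and
    \[
        \limsup_{t \to \infty} N^{-1}(t) \, \norm{e^{tA_S}A_S^{-1}} > 0 \qquad \text{for every coercive } S.
    \]
\end{theorem}

The mechanism is overdamping. An undamped mode loses its energy to a damped oscillator of the same frequency. The closure relation damps this oscillator so strongly that it hardly moves any more. We first estimate one such block.

\begin{lemma}
    \label{lem:block}
    Let $0 < \varepsilon \le 1$ and $\omega \ge 4$. Let $D$ be a self-adjoint operator on a Hilbert space $Y$ with $\norm{D - \omega} \le \varepsilon$, and let $y \in Y$ be a unit vector. Define $A$ on $\bbC \times Y \times Y$ by
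    \[
        A(a,b,d) \coloneqq \big(\ui\omega a + \varepsilon\inner{b}{y}, \; -\varepsilon a y - \varepsilon b - Dd, \; Db\big).
    \]
    There is an absolute constant $c > 0$ such that $m_A(s) \ge c\varepsilon$ for all $s \in \bbR$ and $m_A(s) \ge c$ for $|s| \le \omega - 1$.
\end{lemma}

\begin{proof}
    For the first estimate we divide $A$ by $\varepsilon$ and may thus assume $\varepsilon = 1$. Let $h = (a,b,d)$ be a unit vector, $f \coloneqq (\ui s - A)h$ and $\delta \coloneqq \norm{f}^{1/2} \le 1$. Then $\norm{b}^2 = \re\inner{f}{h} \le \delta^2$, and
    \[
        \ui(s - \omega)a = \inner{b}{y} + f_1, \qquad ay + Dd + \ui s b = f_2 - b, \qquad \ui s d = Db + f_3 .
    \]
    If $|s - \omega| \ge 1$, the first equation gives $|a| \le 2\delta$. If $|s - \omega| < 1$, the third one gives
    \[
        Dd + \ui sb = (\ui s)^{-1}\big((D - s)(D + s)b + Df_3\big),
    \]
    which has norm at most $8\delta$. Then $|a| \le 10\delta$ by the second equation. Next, $\norm{d} \le C\delta$ follows from the third equation if $|s| \ge \omega/2$, and from the second one and $\norm{D^{-1}} \le (\omega - 1)^{-1}$ otherwise. Hence $1 = \norm{h} \le C\delta$, which proves the first estimate.

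    The operator $A$ is within distance $3\varepsilon$ of the skew-adjoint operator $(a,b,d) \mapsto (\ui\omega a, -\omega d, \omega b)$, whose spectrum is $\{\pm\ui\omega\}$. So $m_A(s) \ge 1 - 3\varepsilon$ for $|s| \le \omega - 1$. This gives the second estimate if $\varepsilon \le 1/6$. For $\varepsilon > 1/6$ it follows from the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
    \emph{Construction of $A_1$:}
    Write $H_1 = Z \oplus Y$ with $Z = \ker A_{21}$. By polar decomposition we may assume that $H_2 = Y$ and $A_{21}(z + b) = Db$, where $D$ is positive, self-adjoint, unbounded and boundedly invertible on $Y$. Choose $\omega_k \in \sigma(D)$ with $\omega_1 \ge 4$ and $\omega_{k+1} > \omega_k + 2$, and put $\varepsilon_k \coloneqq 1/M(\omega_k - 1)$. Let $Y_k \ne \{0\}$ be the spectral subspace of $D$ for $[\omega_k - \varepsilon_k, \omega_k + \varepsilon_k]$. Pick unit vectors $y_k \in Y_k$ and an orthonormal sequence $(z_k)$ in $Z$. Let $Y_0 \subseteq Y$ and $Z_0 \subseteq Z$ be the orthogonal complements of all $Y_k$ and of all $z_k$, respectively. Define $A_{11}$ on its maximal domain by
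    \[
        A_{11}z_k = \ui\omega_k z_k - \varepsilon_k y_k, \qquad A_{11}b = \varepsilon_k\big(\inner{b}{y_k}z_k - b\big) \quad \text{for } b \in Y_k,
    \]
    and by $A_{11} = -\id$ on $Z_0 \oplus Y_0$. Set $A_1 \coloneqq (A_{11} \;\; {-A_{21}^*})$. Then $A_\ext$ is the sum of a skew-adjoint and a bounded dissipative operator, so $A_1$ is admissible.

    \emph{The resolvent of $A_\ext$:}
    The operator $A_\ext$ is the orthogonal sum of $-\id$ on $Z_0$, of the damped wave operator $(b,d) \mapsto (-b - Dd, Db)$ on $Y_0 \times Y_0$, and of blocks as in Lemma~\ref{lem:block} on $\bbC z_k \times Y_k \times Y_k$. The damped wave semigroup is exponentially stable, as the Lyapunov function $\norm{b}^2 + \norm{d}^2 + \eta\re\inner{b}{D^{-1}d}$ with small $\eta > 0$ shows. For $|s| \ge \omega_k - 1$ we have $\varepsilon_k \ge 1/M(|s|)$. So the lemma gives $m_{A_\ext}(s) \ge c/M(|s|)$ for all $s \in \bbR$.

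    \emph{The lower bound for $A_S$:}
    The vector $h \coloneqq (z_k, -\varepsilon_k D^{-1}y_k) \in H_1 \times H_2$ satisfies $A_1h = \ui\omega_k z_k$ and $A_{21}z_k = 0$. Hence
    \[
        \gamma(\omega_k) \le \varepsilon_k^2/(\omega_k - 1)^2 = 1/N(\omega_k - 1).
    \]
    By Theorem~\ref{thm:two-sided} there is $C \ge 1$ with $m_{A_S}(\omega_k) < \eta_k \coloneqq C/N(\omega_k - 1)$ for all $k$. At the times $t_k \coloneqq 1/(2\eta_k) \to \infty$, Lemma~\ref{lem:lower} gives $\norm{e^{t_kA_S}A_S^{-1}} \ge c/\omega_k$. On the other hand, $N^{-1}(t_k) \ge (2C)^{-1/2}(\omega_k - 1)$ by~\eqref{eq:scaling}.
\end{proof}

\subsection{Exponential stability}

Theorem~\ref{thm:optimal} leaves out two kinds of operators $A_{21}$. For both of them exponential stability is inherited, and closedness is not needed for this.

\begin{proposition}
    \label{prop:positive}
    \leavevmode
    \begin{enumerate}[label=\upshape(\alph*)]
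        \item Let $\dim\ker A_{21} < \infty$ and let $A_{21}$ have a bounded right inverse $J: H_2 \to H_1$; the latter holds whenever $0 \in \rho(A_\ext)$. Then $(e^{tA_S})_{t \ge 0}$ is exponentially stable if and only if $A_S$ has no eigenvalue in $\ui\bbR$.
        \item Let $A_{21}$ be bounded. If $(e^{tA_\ext})_{t \ge 0}$ is exponentially stable, then so is $(e^{tA_S})_{t \ge 0}$.
    \end{enumerate}
\end{proposition}

A compact embedding $\dom(A_{21}) \hookrightarrow H_1$ forces $\dim\ker A_{21} < \infty$. So part~(a) contains \cite[Theorem~3.12(1)]{GJMWZ}, and its proof ends in a similar way.

\begin{proof}
    (a) If $0 \in \rho(A_\ext)$, let $Jy$ be the first component of $A_\ext^{-1}(0,y)$. Now suppose that the semigroup is not exponentially stable. Then $(\ui\omega_n - A_S)v_n \to 0$ for some $\omega_n \in \bbR$ and unit vectors $v_n$. By~\eqref{eq:basic} we have $A_{21}v_n \to 0$. The vectors $v_n - JA_{21}v_n$ form a bounded sequence in $\ker A_{21}$, so $v_n$ converges to a unit vector $v$ along a subsequence. Take $\varphi \in \dom(A_S^*)$ with $\inner{v}{\varphi} \ne 0$. From
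    \begin{equation}
        \label{eq:weak}
        \ui\omega_n\inner{v_n}{\varphi} = \inner{v_n}{A_S^*\varphi} + o(1)
    \end{equation}
    we see that $\omega_n$ converges to some $\omega$ along this subsequence. As $A_S$ is closed, $A_Sv = \ui\omega v$. The converse implication is obvious.

    (b) Let $B$ be the continuous extension of $A_{21}$ to $H_1$. The operator
    \[
        G \coloneqq A_\ext - \begin{pmatrix} 0 & -B^* \\ B & 0 \end{pmatrix}
    \]
    generates a contraction semigroup and has range in $H_1 \times \{0\}$. A contraction and its adjoint have the same fixed vectors, so $\{0\} \times H_2 \subseteq \ker G^* = \ker G$. This means that $(0,y) \in \dom(A_\ext)$ and $A_\ext(0,y) = (-B^*y,0)$ for all $y \in H_2$. For a unit vector $v \in \dom(A_S)$ and $f \coloneqq (\ui\omega - A_S)v$ we conclude that $(v,0) \in \dom(A_\ext)$ and
    \[
        (\ui\omega - A_\ext)(v,0) = (f - B^*SBv, -Bv).
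    \]
    By~\eqref{eq:basic} it follows that $m_{A_\ext} \le m_{A_S} + C\, m_{A_S}^{1/2}$, which proves the claim.
\end{proof}

\begin{theorem}[When exponential stability is inherited]
    \label{thm:classification}
    Fix a closed, densely defined and surjective operator $A_{21}$ and a coercive operator $S$.
    \begin{enumerate}[label=\upshape(\alph*)]
        \item The following are equivalent:
        \begin{enumerate}[label=\upshape(\roman*)]
            \item $(e^{tA_S})_{t \ge 0}$ is exponentially stable for every admissible $A_1$ with $\sigma(A_\ext) \cap \ui\bbR = \emptyset$.
            \item $\dim\ker A_{21} < \infty$.
        \end{enumerate}
        \item The following are equivalent:
        \begin{enumerate}[label=\upshape(\roman*)]
            \item $(e^{tA_S})_{t \ge 0}$ is exponentially stable for every admissible $A_1$ for which $(e^{tA_\ext})_{t \ge 0}$ is exponentially stable.
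            \item For every such $A_1$ one has $\norm{e^{tA_S}A_S^{-1}} = o(t^{-1/2})$ as $t \to \infty$.
            \item $\dim\ker A_{21} < \infty$ or $A_{21}$ is bounded.
        \end{enumerate}
    \end{enumerate}
\end{theorem}

\begin{proof}
    (a) The implication ``(ii) $\Rightarrow$ (i)'' follows from Theorem~\ref{thm:rates}(a) and Proposition~\ref{prop:positive}(a). Conversely, let $(z_k)$ be an orthonormal sequence in $\ker A_{21}$. Put $A_{11}z_k \coloneqq (\ui k - 1/k)z_k$, let $A_{11} \coloneqq -\id$ on the orthogonal complement of all $z_k$, and set $A_1 \coloneqq (A_{11} \;\; {-A_{21}^*})$. Then $A_\ext$ is the orthogonal sum of a diagonal operator and a damped wave operator as in the proof of Theorem~\ref{thm:optimal}. So it has no imaginary spectrum. But $A_S$ has the eigenvalues $\ui k - 1/k$.

    (b) Clearly (i) implies (ii). Theorem~\ref{thm:optimal} with $M \equiv 1$ shows that (ii) implies (iii), and Proposition~\ref{prop:positive} shows that (iii) implies (i).
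\end{proof}

We have not classified the non-closed operators $A_{21}$ in this way. Corollary~\ref{cor:char}, Theorem~\ref{thm:rates} and Proposition~\ref{prop:positive} do apply to them.

\subsection{Weak and strong stability}
\label{subsec:strong}

A semigroup is \emph{weakly} or \emph{strongly stable} if all its orbits tend to $0$ weakly or in norm, respectively. Every contraction semigroup on a Hilbert space is the orthogonal sum of a unitary and a completely non-unitary part. The latter is weakly stable \cite{Fo}. It is even strongly stable if the imaginary spectrum of the generator has Lebesgue measure zero \cite[Proposition~II.6.7 and Section~III.9]{SF}.

\begin{proposition}
    If $(e^{tA_\ext})_{t \ge 0}$ is weakly stable, then so is $(e^{tA_S})_{t \ge 0}$. If $(e^{tA_\ext})_{t \ge 0}$ is strongly stable and $\sigma(A_\ext) \cap \ui\bbR$ has measure zero, then $(e^{tA_S})_{t \ge 0}$ is strongly stable.
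\end{proposition}

\begin{proof}
    Let $H_u \subseteq H_1$ be the unitary part of $(e^{tA_S})_{t \ge 0}$. For $v \in H_u \cap \dom(A_S)$, inequality~\eqref{eq:basic} gives $A_{21}v = 0$, and thus $A_\ext(v,0) = (A_Sv,0)$. Hence $e^{tA_\ext}(v,0) = (e^{tA_S}v,0)$ for all $v \in H_u$. Both claims now follow from the facts just quoted and from Theorem~\ref{thm:rates}(a).
\end{proof}

The spectral assumption in the second claim cannot be dropped.

\begin{theorem}[Loss of strong stability]
    \label{thm:strong}
    There are bounded operators $A_1$ and $A_{21}$ such that $A_\ext$ generates a strongly stable contraction semigroup, while $(e^{tA_S})_{t \ge 0}$ is not strongly stable for any coercive $S$.
\end{theorem}

The proof uses the following lemma. Its construction is a variant of Berg's technique of gradually exchanging orbits \cite{Be}.

\begin{lemma}
    \label{lem:berg}
    Let $X$ be the operator on $\ell^2(\bbN)$ with $Xe_n = e_{n+1} + 4e_n + e_{n-1}$, where $e_0 \coloneqq 0$. There are a separable Hilbert space $\calK$, an isometry $\iota: \ell^2(\bbN) \to \calK$, and a bounded self-adjoint operator $Y \ge \id$ on $\calK$ with an orthonormal basis of eigenvectors, such that $\iota^*Y\iota = X$ and $Y\iota - \iota X$ is Hilbert--Schmidt.
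\end{lemma}

\begin{proof}
    Let $(\delta_k)_{k \ge 0}$ be an orthonormal sequence. For $4^k \le n < 4^{k+1}$ put
    \[
        \alpha_n \coloneqq \frac{\pi}{6 \cdot 4^k}, \qquad
        \chi_n \coloneqq \cos\big((n - 4^k)\alpha_n\big)\,\delta_k + \sin\big((n - 4^k)\alpha_n\big)\,\delta_{k+1}.
    \]
    Then $a_n \coloneqq \inner{\chi_n}{\chi_{n+1}} = \cos\alpha_n \ge \sqrt3/2$ and $\sum_n \alpha_n^2 < \infty$. Let $I_k \coloneqq \bbN \cap [4^{k-1},4^{k+1}]$, and let $\calK$ be the closed span of the vectors $e_n \otimes \delta_k$ with $n \in I_k$. Define
    \[
        Y(e_n \otimes \delta_k) \coloneqq \big(a_n^{-1}e_{n+1} + 4e_n + a_{n-1}^{-1}e_{n-1}\big) \otimes \delta_k,
    \]
    where terms with $n \pm 1 \notin I_k$ are omitted. Then $Y$ is an orthogonal sum of finite Hermitian matrices and $\norm{Y - 4} \le 4/\sqrt3 < 3$.

    Set $\iota e_n \coloneqq e_n \otimes \chi_n$. If $\inner{\chi_n}{\delta_k} \ne 0$, then $n$ and all its neighbours in $\bbN$ belong to $I_k$. Hence
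    \[
        (Y\iota - \iota X)e_n = e_{n+1} \otimes (a_n^{-1}\chi_n - \chi_{n+1}) + e_{n-1} \otimes (a_{n-1}^{-1}\chi_n - \chi_{n-1}),
    \]
    with the last term absent for $n = 1$. This vector is orthogonal to the range of $\iota$, and its two terms have norms $\tan\alpha_n$ and $\tan\alpha_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
    \emph{The operators:}
    In the situation of Lemma~\ref{lem:berg} let $D \coloneqq Y^{1/2}$. Let $(f_j)$ be an orthonormal basis of eigenvectors of $D$ and let $Qf_j \coloneqq 2^{-j}f_j$. On $\calK \times \calK$ define
    \[
        A_\ext(b,d) \coloneqq (-Qb - Dd, Db).
    \]
    This is an orthogonal sum of dissipative $2 \times 2$-matrices whose eigenvalues have negative real part. So it generates a strongly stable contraction semigroup.

    Let $\calK_1$ be the range of $\iota$, let $\calK_2 \coloneqq \calK_1^\perp$, and let $\Pi_1,\Pi_2$ be the corresponding projections. We have $\calK_2 \ne \{0\}$, because $X$ has no eigenvalues. With $H_1 \coloneqq \calK \times \calK_1$ and $H_2 \coloneqq \calK_2$, the operator $A_\ext$ has the required form, and
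    \[
        A_S = A_0 - \tilde Q - A_{21}^*SA_{21}.
    \]
    Here $A_0(b,d) = (-Dd, \Pi_1Db)$ is skew-adjoint, $\tilde Q(b,d) = (Qb,0)$, and $A_{21}(b,d) = \Pi_2Db$.

    \emph{An orbit of $A_0$ that is hardly damped:}
    The sine transform shows that $X^{1/2}$ is unitarily equivalent to multiplication by the variable on $L^2(\sqrt2,\sqrt6)$. Let $y_0$ correspond to the constant function $1$ and put $y(t) \coloneqq e^{\ui tX^{1/2}}y_0$. By Plancherel's theorem, $\int_\bbR |\inner{y(t)}{\varphi}|^2 \dx t = 2\pi\norm{\varphi}^2$ for all $\varphi$. Summing over an orthonormal basis, we see that $Ry(\cdot)$ is square integrable for every Hilbert--Schmidt operator $R$. Now set
    \[
        g(t) \coloneqq \big(\ui D\iota X^{-1/2}y(t), \; \iota y(t)\big) \in H_1 .
    \]
    From $\iota^*Y\iota = X$ we obtain $\dot g = A_0g$ and $A_{21}g = \ui(Y\iota - \iota X)X^{-1/2}y$. So $\norm{g(t)}$ is a constant $\varrho > 0$, and both $A_{21}g$ and $\tilde Q^{1/2}g$ are square integrable.

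    \emph{Comparison with an orbit of $A_S$:}
    For $t \ge \tau$ let $x(t) \coloneqq e^{(t-\tau)A_S}g(\tau)$. The energy balance gives $\int_\tau^\infty (\norm{\tilde Q^{1/2}x}^2 + \nu\norm{A_{21}x}^2) \dx t \le \varrho^2/2$. Moreover,
    \[
        \frac{\mathrm{d}}{\mathrm{d}t}\inner{x}{g} = -\inner{\tilde Q^{1/2}x}{\tilde Q^{1/2}g} - \inner{SA_{21}x}{A_{21}g}.
    \]
    By the Cauchy--Schwarz inequality, with $C$ independent of $\tau$ and $t$,
    \[
        \big|\inner{x(t)}{g(t)} - \varrho^2\big| \le C\varrho \Big(\int_\tau^\infty \norm{\tilde Q^{1/2}g}^2 + \norm{A_{21}g}^2 \dx s\Big)^{1/2}.
    \]
    For large $\tau$ the right hand side is at most $\varrho^2/2$. Then $\norm{x(t)} \ge \varrho/2$ for all $t \ge \tau$.
\end{proof}

\section{Stability of port-Hamiltonian systems with dissipation}
\label{sec:phs}

For first order port-Hamiltonian systems on an interval, exponential stability was characterized in terms of a fundamental matrix by Trostorff and Waurick \cite{TW}, and for general measurable densities by Küttler and Waurick \cite{KW}. We now give a criterion of this type for systems with second order dissipation. It involves only the hyperbolic part of the system. The idea that this part governs the high frequencies is familiar from thermoelasticity \cite{HPL}.

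\subsection{The evolution equation}

We consider the class from \cite[Section~6]{GJMWZ}. Let $P_1 = P_1^*$ and $P_0 = -P_0^*$ be in $\bbC^{n \times n}$, let $G_0,G_1 \in \bbC^{n \times r}$, and let $\calH \in L^\infty((0,1);\bbC^{n \times n})$ be self-adjoint and uniformly positive definite. Let $H_1 \coloneqq L^2((0,1);\bbC^n)$ with the inner product $\int_0^1 y^*\calH x \dx\zeta$, and let $H_2 \coloneqq L^2((0,1);\bbC^r)$. Writing $e = \calH x$, we set
\[
    A_1(x,p) \coloneqq P_1e' + P_0e + G_1p' + G_0p, \qquad A_{21}x \coloneqq G_1^*e' - G_0^*e .
\]
The domain of $A_{21}$ is given by $e \in H^1$. That of $A_1$ is given by $e,p \in H^1$ and
\[
    W\big(e(1),p(1),e(0),p(0)\big) = 0,
\]
where $W \in \bbC^{(n+r) \times 2(n+r)}$ has full rank. As in \cite[Proposition~6.3]{GJMWZ} we assume that
\[
    P_{1,\ext} \coloneqq \begin{pmatrix} P_1 & G_1 \\ G_1^* & 0 \end{pmatrix}
\]
is invertible and that the boundary conditions are dissipative. The latter means that, with $z = (e,p)$,
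\begin{equation}
    \label{eq:flux}
    2\re\inner{A_\ext(x,p)}{(x,p)} = \big[z^*P_{1,\ext}z\big]_0^1
\end{equation}
is non-positive on $\dom(A_\ext)$. Then $A_1$ is admissible \cite[Theorem~7.2.4]{JZ}. For coercive $S$, the operator
\[
    L \coloneqq A_S = \big(P_1\partial + P_0 + (G_1\partial + G_0)\,S\,(G_1^*\partial - G_0^*)\big)\calH
\]
has compact resolvent by \cite[Proposition~3.7]{GJMWZ}.

Invertibility of $P_{1,\ext}$ implies that $G_1$ is injective, so $r \le n$. The rank condition in \cite[Theorem~6.4]{GJMWZ} says that $r = n$. In this case $A_{21}$ is a regular first order differential operator, and Proposition~\ref{prop:positive}(a) shows that $(e^{tL})_{t \ge 0}$ is exponentially stable if and only if $L$ has no imaginary eigenvalue. From now on we assume that
\[
    r < n \qquad \text{and} \qquad \calH \in H^1\big((0,1);\bbC^{n \times n}\big).
\]

\subsection{A characterization of exponential stability}

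Let $K \in \bbC^{n \times (n-r)}$ be a matrix whose columns form a basis of $\ker G_1^*$. Define
\begin{align*}
    \Sigma &\coloneqq (G_1^*\calH G_1)^{-1}, & T &\coloneqq \calH G_1\Sigma, & B &\coloneqq T^*P_1K, \\
    P_K &\coloneqq K^*P_1K, & M_K &\coloneqq K^*\calH^{-1}K, & N_K &\coloneqq K^*(P_0 + P_1TG_0^*)K .
\end{align*}
All of these are $H^1$-functions. We have $G_1^*T = I$ and $T^*\calH^{-1}K = 0$, so the square matrix $(K \;\; T)$ is invertible. The constant matrix $P_K$ is invertible, too. Indeed, $P_Ku = 0$ implies $P_1Ku = -G_1p$ for some $p$, and then $(Ku,p) \in \ker P_{1,\ext}$.

Let $\Phi_\omega$ be the fundamental matrix, with $\Phi_\omega(0) = I$, of
\begin{equation}
    \label{eq:ode}
    P_Ku' = (\ui\omega M_K - N_K)u .
\end{equation}
Since $M_KP_K^{-1}M_K$ is self-adjoint, the terms with $\omega$ cancel in the derivative of $u^*M_Ku$. This derivative is therefore bounded by $C(1 + |M_K'|)\,u^*M_Ku$. By Gronwall's lemma, $\Phi_\omega$ and $\Phi_\omega^{-1}$ are bounded on $[0,1]$, uniformly in $\omega \in \bbR$. Finally, set
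\begin{align*}
    \calB &\coloneqq \big\{(u^1,u^0) \;\big|\; W(Ku^1,p^1,Ku^0,p^0) = 0 \text{ for some } p^1,p^0 \in \bbC^r\big\}, \\
    \beta(\omega) &\coloneqq \min_{|a| = 1} \Big( \dist\big((\Phi_\omega(1)a,a),\calB\big) + \norm{B\Phi_\omega a}_{L^2} \Big).
\end{align*}

\begin{theorem}
    \label{thm:phs}
    The following are equivalent:
    \begin{enumerate}[label=\upshape(\roman*)]
        \item The semigroup $(e^{tL})_{t \ge 0}$ is exponentially stable.
        \item $L$ has no eigenvalue in $\ui\bbR$, and $\liminf_{|\omega| \to \infty}\beta(\omega) > 0$.
    \end{enumerate}
\end{theorem}

\begin{proof}
    For $(x,p) \in \dom(A_\ext)$ write $e = Ku + Tw$, so that $w = G_1^*e$. Put $f \coloneqq \ui\omega x - A_1(x,p)$ and $q \coloneqq A_{21}x$. Then
    \begin{equation}
        \label{eq:w}
        w' = q + G_0^*Ku + G_0^*Tw .
    \end{equation}
    We insert this into $e' = Ku' + Tw' + T'w$ and multiply $f$ by $K^*$ and by $T^*$. With $F \coloneqq B' - T^*(P_0 + P_1TG_0^*)K \in L^2$ the result is
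    \begin{align}
        K^*f &= (\ui\omega M_K - N_K)u - P_Ku' + R_1, \label{eq:u} \\
        T^*f &= \ui\omega\Sigma w - (p + Bu)' + Fu + R_2, \label{eq:p}
    \end{align}
    where $\norm{R_1}_{L^2} + \norm{R_2}_{L^2} \le C(\norm{w}_\infty + \norm{p}_{L^2} + \norm{q}_{L^2})$ independently of $\omega$. Below we work along sequences with $|\omega| \to \infty$ and suppress the index. For functions, convergence and the symbol $o(1)$ refer to $L^2$ unless stated otherwise.

    ``(ii) $\Rightarrow$ (i)''
    Assume that (i) fails and that $L$ has no imaginary eigenvalue. Since $L$ has compact resolvent, $m_L$ is positive and continuous. So there are unit vectors $x$ with $f = (\ui\omega - L)x \to 0$ and $|\omega| \to \infty$. By~\eqref{eq:basic}, $q \to 0$ and $p = Sq \to 0$. The identity~\eqref{eq:weak} shows that $x \to 0$ weakly. As $w$ is bounded in $H^1$ by~\eqref{eq:w}, it follows that $\norm{w}_\infty \to 0$. Hence $\norm{u}_{L^2}$ is bounded above and, eventually, away from $0$.

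    Equation~\eqref{eq:u} now says that $u$ solves~\eqref{eq:ode} up to $o(1)$. By variation of constants, $\norm{u - \Phi_\omega a}_\infty \to 0$ for $a \coloneqq u(0)$. So $|a|$ is bounded above and away from $0$, and $\norm{u}_\infty$ is bounded.

    Next we show that $Bu \to 0$. By~\eqref{eq:p}, the function $\tilde p \coloneqq p + Bu$ satisfies $\norm{\tilde p}_{H^1} = o(|\omega|)$. The same then holds for $\varphi \coloneqq M_K^{-1}B^*\tilde p$. Using~\eqref{eq:u} and integrating by parts, we get
    \[
        |\inner{Bu}{\tilde p}| = |\inner{M_Ku}{\varphi}| = |\omega|^{-1}\,|\inner{P_Ku' + N_Ku + o(1)}{\varphi}| \le C|\omega|^{-1}\norm{\varphi}_{H^1} \to 0 .
    \]
    Thus $\norm{Bu}_{L^2}^2 = \inner{Bu}{\tilde p} - \inner{Bu}{p} \to 0$.

    Finally, let $\mathcal{E}$ be the projection of $\ker W$ onto the components $(e(1),e(0))$. Since $\norm{e - Ku}_\infty \to 0$, the distance from $(Ku(1),Ku(0))$ to $\mathcal{E}$ tends to $0$. As a function of $(u(1),u(0))$, this distance is a seminorm with kernel $\calB$. It is therefore equivalent to the distance to $\calB$. Altogether $\beta(\omega) \to 0$, so (ii) fails.

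    ``(i) $\Rightarrow$ (ii)''
    Clearly (i) excludes imaginary eigenvalues. Suppose that $\beta(\omega) \to 0$ along a sequence with $|\omega| \to \infty$. We will show that $\gamma(\omega) \to 0$, which contradicts (i) by Corollary~\ref{cor:char}.

    There are unit vectors $a$ and pairs $(u^1,u^0) \in \calB$ such that $u^0 - a \to 0$, $u^1 - \Phi_\omega(1)a \to 0$ and $B\Phi_\omega a \to 0$. Choose bounded $p^1,p^0$ with $W(Ku^1,p^1,Ku^0,p^0) = 0$, and set
    \[
        u(\zeta) \coloneqq \Phi_\omega(\zeta)\big((1 - \zeta)u^0 + \zeta\,\Phi_\omega(1)^{-1}u^1\big).
    \]
    Then $u(j) = u^j$ for $j = 0,1$, the function $u$ solves~\eqref{eq:ode} up to $o(1)$, and $\norm{u - \Phi_\omega a}_\infty \to 0$. So $Bu \to 0$, while $|u|$ is bounded above and away from $0$. Dividing the differential equation by $\omega$ and testing against $H^1_0$-functions shows that $u \to 0$ weakly.

    With $V \coloneqq G_0^*KM_K^{-1}P_K$ we define
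    \[
        w \coloneqq \frac{1}{\ui\omega}\big(Vu + \Sigma^{-1}\psi'\big), \qquad
        p(\zeta) \coloneqq -(Bu)(\zeta) + \psi(\zeta) + \int_0^\zeta (F + \Sigma V)u \dx s .
    \]
    Here $\psi$ is a boundary layer, chosen such that $w(j) = 0$ and $p(j) = p^j$ for $j = 0,1$. These conditions prescribe bounded values $\alpha_j = \psi(j)$ and $\alpha_j' = \psi'(j)$. We take
    \[
        \psi(\zeta) \coloneqq \sum_{j=0}^1 \chi\big(|\omega|^{1/2}(\zeta - j)\big)\big(\alpha_j + (\zeta - j)\alpha_j'\big),
    \]
    where $\chi \in C_c^\infty(-1,1)$ equals $1$ near $0$. Then $\psi \to 0$ and $\norm{\psi}_{H^2} = O(|\omega|^{3/4})$.

    For $x \coloneqq \calH^{-1}(Ku + Tw)$ the pair $(x,p)$ lies in $\dom(A_\ext)$. We have $\norm{w}_\infty \to 0$, so $\norm{x}$ stays away from $0$. The integral in the definition of $p$ is bounded and tends to $0$ pointwise, so $p \to 0$. The differential equation for $u$ gives $w' = G_0^*Ku + o(1)$, so $q \to 0$ by~\eqref{eq:w}. Now~\eqref{eq:u} yields $K^*f \to 0$. In~\eqref{eq:p} the first three terms on the right cancel by construction, so $T^*f \to 0$. Hence $f \to 0$, and thus $\gamma(\omega) \to 0$.
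\end{proof}

\subsection{The condition that replaces the rank condition}

We say that (SK) holds at $\zeta \in [0,1]$ if no eigenvector of $\calH(\zeta)P_1$ lies in $\ker G_1^*$. This is the condition of Shizuta and Kawashima \cite{SK} for hyperbolic-parabolic systems on the whole space. It would be vacuous for $r = n$. For $b \ne 0$ and $c \in \bbC$ we have, at each point $\zeta$,
\begin{equation}
    \label{eq:sk}
    \calH P_1Kb = cKb \quad \Longleftrightarrow \quad P_Kb = cM_Kb \ \text{ and } \ Bb = 0 .
\end{equation}
To see this, apply $K^*$ and $T^*$ to $P_1Kb - c\calH^{-1}Kb$.

\begin{theorem}
    \label{thm:sk}
    \leavevmode
    \begin{enumerate}[label=\upshape(\alph*)]
        \item Let {\upshape(SK)} hold at some point $\zeta_0 \in [0,1]$. Then $(e^{tL})_{t \ge 0}$ is exponentially stable if and only if $L$ has no imaginary eigenvalue. In particular, it is exponentially stable whenever $\sigma(A_\ext) \cap \ui\bbR = \emptyset$.
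        \item Let $\calH$ be constant, let {\upshape(SK)} fail, and let $P_0 = 0$ and $G_0 = 0$. Then there are dissipative boundary conditions for which $(e^{tA_\ext})_{t \ge 0}$ is exponentially stable, while $(e^{tL})_{t \ge 0}$ is not exponentially stable for any coercive $S$.
    \end{enumerate}
\end{theorem}

\begin{proof}
    (a) By Theorem~\ref{thm:phs} it suffices to rule out a sequence $u = \Phi_\omega a$ with $|a| = 1$, $|\omega| \to \infty$ and $\eta \coloneqq \norm{Bu}_{L^2} \to 0$. Given such a sequence, take an interval in $[0,1]$ of length $\ell \coloneqq \max\{\eta,|\omega|^{-1/2}\}$ that contains $\zeta_0$. For large $|\omega|$ it contains at least $\ell|\omega|/2$ non-overlapping intervals of length $1/|\omega|$. On one of them the mean of $|Bu|^2$ is at most $2\eta$. Rescale this interval to $[0,1]$. By~\eqref{eq:ode}, a subsequence of the rescaled functions converges uniformly to
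    \[
        s \mapsto \exp\big(\pm\ui sP_K^{-1}M_K(\zeta_0)\big)a_0, \qquad a_0 \ne 0,
    \]
    and this limit takes values in $\ker B(\zeta_0)$. Its values span a non-zero subspace that is invariant under $P_K^{-1}M_K(\zeta_0)$. So $\ker B(\zeta_0)$ contains an eigenvector of this invertible matrix. By~\eqref{eq:sk} this contradicts (SK).

    (b) \emph{The boundary conditions:}
    Let $\calH_\ext \coloneqq \diag(\calH,I)$. In terms of $z = (e,p)$, the extended equation reads $\dot z = \calH_\ext P_{1,\ext}z'$. The matrix $\calH_\ext P_{1,\ext}$ has real eigenvalues $c_j \ne 0$ and a basis of eigenvectors $\phi_j$ that is orthogonal with respect to $\calH_\ext^{-1}$. We normalize it by $|\phi_j^*P_{1,\ext}\phi_j| = 1$. Since (SK) fails, we can arrange that $\phi_1 = (Kb,0)$.

    For $z = \sum_j \xi_j\phi_j$ we get $\dot\xi_j = c_j\xi_j'$. Let $(\xi_j^{\rm in},\xi_j^{\rm out})$ be $(\xi_j(1),\xi_j(0))$ if $c_j > 0$ and $(\xi_j(0),\xi_j(1))$ otherwise. The boundary term in~\eqref{eq:flux} is then $|\xi^{\rm in}|^2 - |\xi^{\rm out}|^2$.

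    Fix $0 \ne p^0 \in \bbC^r$, and let $a^{\rm in},a^{\rm out}$ be the vectors that belong to the boundary values $z(1) = \phi_1$ and $z(0) = \phi_1 + (0,p^0)$. The boundary term vanishes for these values, because $G_1^*K = 0$. So $\varrho \coloneqq |a^{\rm in}| = |a^{\rm out}|$. The vector $(0,p^0)$ is a non-zero combination of the $\phi_j$ with $j \ge 2$. Therefore $a_1^{\rm in} = a_1^{\rm out} = 1$, $a_j^{\rm in}a_j^{\rm out} = 0$ for $j \ge 2$, and $\varrho > 1$. We impose the $n + r$ independent and dissipative conditions
    \[
        \xi^{\rm in} = y\,a^{\rm in}, \qquad \text{where } y \coloneqq \varrho^{-2}\inner{\xi^{\rm out}}{a^{\rm out}}.
    \]

    \emph{The two semigroups:}
    Let $\tau \coloneqq \max_j 1/|c_j|$. For $t \ge \tau$ we have $\xi_j^{\rm out}(t) = \xi_j^{\rm in}(t - 1/|c_j|)$, and hence $y(t) = \varrho^{-2}y(t - 1/|c_1|)$. The norm of the state at time $t \ge \tau$ is at most $C\norm{y}_{L^2(t-\tau,t)}$, and $\norm{y}_{L^2(0,\tau)}$ is at most $C$ times the initial norm. So $(e^{tA_\ext})_{t \ge 0}$ is exponentially stable.

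    The boundary values chosen above satisfy the boundary conditions, so $(b,b) \in \calB$. As $N_K = 0$, \eqref{eq:sk} gives $\Phi_\omega(\zeta)b = e^{\ui\omega\zeta/c_1}b$ and $Bb = 0$. Thus $\beta(2\pi c_1k) = 0$ for all integers $k$, and Theorem~\ref{thm:phs} applies.
\end{proof}

\begin{remark}
    For constant $\calH$, exponential stability is thus inherited for all $P_0$, $G_0$ and $W$ if and only if (SK) holds. Whenever $r < n$, some constant $\calH$ violates (SK): choose $e_0 \in \ker G_1^*$ with $e_0^*P_1e_0 \ne 0$ and a positive definite $\calH$ that maps $P_1e_0$ to $\pm e_0$. On the other hand, (SK) holds for one-dimensional thermoelasticity. There $\calH$ is diagonal,
    \[
        P_1 = \begin{pmatrix} 0 & 1 & \delta \\ 1 & 0 & 0 \\ \delta & 0 & 0 \end{pmatrix} \text{ with } \delta \in \bbR \setminus \{0\}, \qquad G_1 = \begin{pmatrix} 0 \\ 0 \\ 1 \end{pmatrix}.
    \]
    So Theorem~\ref{thm:sk}(a) covers this system with all dissipative boundary conditions.
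\end{remark}

\subsection{A system with the slowest possible decay}

By Theorem~\ref{thm:rates}, exponential stability of $(e^{tA_\ext})_{t \ge 0}$ gives $\norm{e^{tL}L^{-1}} = O(t^{-1/2})$ for all ranks and all $\calH \in L^\infty$. This rate is attained for $n = 2$ and $r = 1$.

\begin{example}
    \label{exa:slow}
    Let $\kappa \coloneqq \pi/\sqrt8$, $\calH = I$ and
    \[
        P_1 = \begin{pmatrix} 1 & 0 \\ 0 & 0 \end{pmatrix}, \quad
        P_0 = \begin{pmatrix} 0 & \kappa \\ -\kappa & 0 \end{pmatrix}, \quad
        G_1 = \begin{pmatrix} 0 \\ 1 \end{pmatrix}, \quad
        G_0 = \begin{pmatrix} \kappa \\ 0 \end{pmatrix}.
    \]
    With $x = (u,w)$, the operator $A_\ext$ acts as the differential expression
    \[
        \mathcal{A}(u,w,p) \coloneqq \big(u' + \kappa(w + p), \; p' - \kappa u, \; w' - \kappa u\big).
    \]
    We impose $u(1) = u(0)$, $p(1) = -w(1)$ and $p(0) = w(0)$. The boundary term in~\eqref{eq:flux} is then $-2|w(0)|^2 - 2|w(1)|^2$.
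\end{example}

\begin{proposition}
    In Example~\ref{exa:slow} one has $e^{2A_\ext} = 0$. For every coercive $S$ there are $c,C > 0$ such that $ct^{-1/2} \le \norm{e^{tL}L^{-1}} \le Ct^{-1/2}$ for all large $t$.
\end{proposition}

\begin{proof}
    In the variables $\xi = (w + p)/\sqrt2$ and $\eta = (w - p)/\sqrt2$, the extended system is
    \[
        \dot u = u' + \tfrac{\pi}{2}\xi, \qquad \dot\xi = \xi' - \tfrac{\pi}{2}u, \qquad \dot\eta = -\eta',
    \]
    with $u(1) = u(0)$ and $\xi(1) = \eta(0) = 0$. Along a characteristic from $\zeta = 1$ to $\zeta = 0$, the pair $(u,\xi)$ starts with $\xi = 0$ and is rotated by a right angle. So it arrives with $u = 0$. After time $1$ all incoming values therefore vanish, and after time $2$ so does the state. The upper bound now follows from Theorem~\ref{thm:rates}.

    For the lower bound let $k \in 2\pi\bbN$ and put
    \[
        \omega \coloneqq k\,\frac{k^2 - 2\kappa^2}{k^2 + \kappa^2}, \qquad
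        \phi(\zeta) \coloneqq e^{\ui k\zeta}\Big(1, \; \frac{\kappa}{\ui k}, \; \frac{\kappa}{\ui k}\Big(1 + \frac{\omega}{k}\Big)\Big).
    \]
    Let $\hat\phi \coloneqq (\phi_1,\phi_2) \in H_1$. Direct substitution shows that $\mathcal{A}\phi = (\ui\omega\hat\phi,0)$. Let $x = (u,w) \coloneqq (\ui\omega - L)^{-1}\hat\phi$, $q \coloneqq A_{21}x$, $p \coloneqq Sq$ and $h \coloneqq (x,p)$. Then $\mathcal{A}h = (\ui\omega x - \hat\phi,q)$, and~\eqref{eq:flux} yields
    \[
        \nu\norm{q}^2 + |w(0)|^2 + |w(1)|^2 \le \re\inner{\hat\phi}{x} \le \norm{\hat\phi}^2/m_L(\omega).
    \]
    We now use Green's formula $\inner{\mathcal{A}h}{\phi} + \inner{h}{\mathcal{A}\phi} = [\phi^*P_{1,\ext}h]_0^1$. The boundary terms with $u$ cancel by periodicity, so
    \[
        \norm{\hat\phi}^2 = \inner{q}{\phi_3} - \big[\bar\phi_2p + \bar\phi_3w\big]_0^1 \le \frac{C}{k}\,\norm{\hat\phi}\,m_L(\omega)^{-1/2}.
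    \]
    Since $\norm{\hat\phi} \ge 1$, we get $m_L(\omega) < C/k^2$. Lemma~\ref{lem:lower} gives $\norm{e^{tL}L^{-1}} \ge c/k$ for $t \le k^2/(2C)$. For a given $t$ it remains to choose the smallest such $k$.
\end{proof}

\end{document}
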